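# Quenched large deviations for the Ising model on inhomogeneous random graphs: rate functions at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the rate function of the total spin for the random quenched Ising model on generalized random graphs, up to and including the reconstruction threshold. It is given by a scalar cavity equation, and this range of temperatures is optimal. At every $\beta>\beta_c$, we show that the Legendre transform of the pressure gives the wrong rate exactly between the two spontaneous magnetizations, and we find the true rate near both ends of that interval. For the averaged quenched measure we compute the rate function at all temperatures and compare it with the quenched one.

## 1 Introduction and main results

The pressure of the ferromagnetic Ising model on a locally tree-like graph is known at all temperatures [8, 11]. When two phases coexist, it no longer determines the probability of an atypical total spin, because its Legendre transform only sees the convex envelope of the rate function.

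Dommers, Giardinà, Giberti and van der Hofstad [10] overcame this for the annealed model, which reduces to a mean-field model. For the random quenched measure they obtained a large deviation principle (LDP) only for $\beta\le\beta_c$. They asked how to find the rate function at lower temperatures, how to treat the averaged quenched measure, and how the two rate functions are related. We answer the first question up to the reconstruction threshold, and the other two at all temperatures.

### 1.1 The quenched Ising model on generalized random graphs

#### 1.1.1 Generalized random graph

Given weights $w_1,\dots,w_n\ge0$ with sum $\ell_n$, the graph $G_n=([n],E_n)$ contains each edge $ij$ independently with probability $w_iw_j/(\ell_n+w_iw_j)$. We assume throughout the hypothesis of [10].

**Condition 1.1 (Weight regularity).** The empirical weight distribution converges, together with its first two moments, to the law of a variable $W$ with $\bar w=\mathbb E[W]>0$ and $\mathbb E[W^2]<\infty$.

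The local limit of $G_n$ is a branching-process tree $T$. Its root $o$ has $D\sim\mathrm{Poi}(W)$ children. Every other vertex has $K$ children, where $K+1$ is the size-biased version of $D$. Put
$$\nu=\mathbb E[K]=\mathbb E[W^2]/\bar w,\qquad \theta=\tanh\beta .$$
The critical point $\beta_c$ is defined by $\nu\theta=1$, and the reconstruction threshold $\beta_r$ by $\nu\theta^2=1$. Both are infinite if $\nu\le1$.

#### 1.1.2 Quenched Ising measures

For $\sigma\in\{\pm1\}^n$ let $\mathcal H(\sigma)=\sum_{ij\in E_n}\sigma_i\sigma_j$ and $S_n=\sum_i\sigma_i$. For $\beta\ge0$ and $B\in\mathbb R$, the *random quenched* measure is
$$\mu_n^{\rm qe}(\sigma)=e^{\beta\mathcal H(\sigma)+BS_n}/Z_n^{\rm qe}(B).$$
The *averaged quenched* measure is $\mathbb E[\mu_n^{\rm qe}]$. The pressure is $\psi(\beta,B)=\lim\frac1n\log Z_n^{\rm qe}(B)$.

Let $k_n(x)$ be a possible value of $S_n$ closest to $nx$, and set
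$$Z_n(x)=\sum_{\sigma:\,S_n=k_n(x)}e^{\beta\mathcal H(\sigma)},\qquad I_n(x)=-\tfrac1n\log\mu_n^{\rm qe}\big(S_n=k_n(x)\big).$$
Uniform convergence of $I_n$ to a continuous function implies the LDP for $S_n/n$ with speed $n$ and that rate function.

#### 1.1.3 Previous results

Put $\xi(t)=\operatorname{atanh}(\theta\tanh t)$ and $z_h(y_1,\dots,y_d)=\sum_{s=\pm1}e^{hs}\prod_i(1+\theta sy_i)$. The *cavity equation* with field $h\in\mathbb R$ is
$$X\overset{d}{=}h+\sum_{i=1}^K\xi(X_i),\tag{1.1}$$
where the $X_i$ are independent copies of $X$. For a solution, write $y_i=\tanh X_i$ and define
$$M(X,h)=\mathbb E\tanh\Big(h+\sum_{i=1}^D\xi(X_i)\Big),$$
$$\mathcal P(X,h)=\mathbb E\log z_h(y_1,\dots,y_D)+\frac{\bar w}2\,\mathbb E\log\frac{\cosh\beta}{1+\theta y_1y_2}.$$
Let $X_h^+$ be the largest solution, obtained from plus boundary conditions. The function $M^+(h)=M(X_h^+,h)$ is strictly increasing on $\mathbb R$, and $X_h^+\downarrow X_0^+$ as $h\downarrow0$. The spontaneous magnetization $m^*=M^+(0)$ is positive exactly when $\beta>\beta_c$ [16].

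**Theorem 1.2 (Quenched pressure [8, 9, 11]).** Let $B>0$.

(a) On any tree, the root magnetizations with free and with plus boundary conditions at depth $R$ differ by at most $C(\beta,B)/R$.

(b) If graphs with uniformly integrable degrees converge locally to a random tree, then their pressure converges to
$$\mathbb E\Big[\log z_B\big((y_j)_{j\sim o}\big)+\frac12\sum_{j\sim o}\log\frac{\cosh\beta}{1+\theta y_jy_j'}\Big].$$
Here $y_j,y'_j$ are the magnetizations of $j$ and $o$ after the edge $oj$ is deleted.

(c) For $G_n$, we have $\partial_B\psi=M^+(B)$ and $\partial_\beta\psi=\frac{\bar w}2\mathbb E\frac{\theta+y_1y_2}{1+\theta y_1y_2}$, evaluated at $X_B^+$.

For $\beta\le\beta_c$, the quenched rate function found in [10] is
$$I^{\rm L}(x)=\sup_t\{xt-\psi(\beta,B+t)\}+\psi(\beta,B).$$
The closest later work is by Gheissari, Perkins and Yap [13], who computed the rate function on random *regular* graphs for $\beta<\beta_r$. There the quenched answer equals the annealed one. This fails for inhomogeneous graphs, where even the critical temperatures differ.

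### 1.2 Main results

Our first result extends the range $\nu\theta\le1$ of [10] to $\nu\theta^2\le1$.

**Theorem 1.3 (Quenched rate function up to reconstruction).** Let $\nu\theta^2\le1$ and $B\in\mathbb R$. Almost surely, $I_n$ converges uniformly on $[-1,1]$ to a continuous function $I^{\rm qe}$. For $|x|<1$,
$$I^{\rm qe}(x)=\psi(\beta,B)+\min\big\{(h-B)x-\mathcal P(X,h)\big\},\tag{1.2}$$
where the minimum is over all $h\in\mathbb R$ and all solutions $X$ of (1.1) with $M(X,h)=x$.

The minimum includes unstable solutions of (1.1). The temperature condition cannot be weakened.

**Proposition 1.4 (Optimality of the range).** Let $w_i\equiv\nu$, which is the Erdős–Rényi case. Whenever $\nu\theta^2>1$, almost surely $\liminf I_n(0)$ is strictly larger than the right-hand side of (1.2).

The next result holds throughout the low-temperature regime.

**Theorem 1.5 (The coexistence interval).** Let $\beta>\beta_c$ and $B\in\mathbb R$. The following hold almost surely.

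(a) If $|x|\ge m^*$, then $I_n(x)\to I^{\rm L}(x)$.

(b) If $|x|<m^*$, then $\liminf I_n(x)>I^{\rm L}(x)$.

(c) There is $x_0\in(0,m^*)$ such that $M^+(h(u))=u$ has a solution $h(u)\le0$ for every $u\in[x_0,m^*]$, and
$$I_n(x)\to I^{\rm L}(x)+\int_{|x|}^{m^*}|h(u)|\,du\qquad\text{for }x_0\le|x|\le m^*.$$

Since $I^{\rm L}$ is affine on $[-m^*,m^*]$, every limit of $I_n$ is non-convex. In particular, the quenched formula of [10] holds if and only if $\beta\le\beta_c$.

For the averaged quenched measure, fix $B>0$, $h\in\mathbb R$ and a law $Q$ on $\{\pm1\}\times[0,1]$. For $w\geq0$, let $(s_i,y_i)_{i\le d}$ be a Poisson process with intensity $wQ$, and put
$$\lambda(s)=\frac{e^{hs}\prod_i(1+\theta ss_i)}{z_B(y_1,\dots,y_d)},\qquad N(w)=\mathbb E[\lambda(1)+\lambda(-1)].$$
Let $Q_w$ be the law of $\big(s,\tanh(B+\sum_i\operatorname{atanh}(\theta y_i))\big)$ when $s$ and the Poisson process are weighted by $\lambda(s)/N(w)$. Consider the equations
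$$Q=\mathbb E[WQ_W]/\bar w,\qquad \mathbb E\int s\,dQ_W=x,\tag{1.3}$$
and the functional
$$\mathcal P^{\rm aq}(Q,h)=\mathbb E\log N(W)-\frac{\bar w}2\iint\Big(\frac{1+\theta ss'}{1+\theta yy'}-1\Big)\,dQ\,dQ .$$

**Theorem 1.6 (Averaged quenched rate function).** For all $\beta\ge0$ and $B\in\mathbb R$, the sequence $S_n/n$ satisfies an LDP under $\mathbb E[\mu_n^{\rm qe}]$ with a continuous rate function $I_B^{\rm aq}$. For $B>0$ and $|x|<1$,
$$I_B^{\rm aq}(x)=\min\big\{(h-B)x-\mathcal P^{\rm aq}(Q,h):\ (Q,h)\text{ solves (1.3)}\big\}.$$
Furthermore, $I^{\rm aq}_{-B}(x)=I_B^{\rm aq}(-x)$ and $I_0^{\rm aq}=\lim_{B\downarrow0}I_B^{\rm aq}$.

**Theorem 1.7 (Comparison of the two rates).** Let $\beta>0$, $B\in\mathbb R$, $|x|<1$, and suppose that $W>0$ almost surely. Then almost surely $I_B^{\rm aq}(x)\le\liminf I_n(x)$, with equality if and only if $|x|=M^+(|B|)$.

### 1.3 Discussion

**What is not proved.** For $\beta>\beta_r$ we do not identify the quenched rate on $(-x_0,x_0)$. By Proposition 1.4, formula (1.2) cannot do so in general.

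**Methods and related work.** We compute a first moment conditionally on the local structure of the graph, using the coloured configuration model of Bordenave and Caputo [5]. This is close in spirit to Bolthausen's conditioning for the Sherrington–Kirkpatrick model [4]. The extremal role of Markov chains in such counts is known; see [2]. Combining a planted model with non-reconstruction follows [13], and the entropy argument is related to [1, 20].

Identifying pure phases through their energy is due to [18, 3]. A decomposition into two pure states on Erdős–Rényi graphs appears in [6]. The proof of Proposition 1.4 adapts an argument of [7].

**Organisation of this paper.** Section 2 proves Theorem 1.3 and Proposition 1.4. Section 3 proves Theorem 1.5, and Section 4 treats the averaged quenched measure.

### 1.4 Preliminaries: reduction to the configuration model

We write $H$, $\mathsf I$ and $\mathrm{KL}$ for entropy, mutual information and relative entropy.

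If the degrees satisfy $\sum_v d_v^2\le Cn$, then flipping $j$ spins changes $\mathcal H$ by at most $2\sqrt{Cjn}$. Since $\log\binom nj\le2\sqrt{jn}$, this gives
$$|\log Z_n(x)-\log Z_n(x')|\le C'n\sqrt{|x-x'|+1/n}.\tag{1.4}$$

One edge changes $\log Z_n(x)$ by at most $\beta$. By Bernstein's martingale inequality, deviations of order $n$ from the mean are exponentially unlikely, uniformly in $x$. By Borel–Cantelli, it therefore suffices to study
$$\phi_n(x)=\tfrac1n\mathbb E\log Z_n(x).$$

Given its degrees, $G_n$ is the configuration model conditioned to be simple [14]. The conditioning event has probability bounded below when $\sum d_v^2\le Cn$ [15].

A *switching* re-pairs the four half-edges of two edges. If $F$ changes by at most $L$ under a switching, then by Azuma's inequality it is sub-Gaussian with variance $O(L^2n)$ in the configuration model $G$. Hence any other random matching $G'$ of the same half-edges satisfies
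$$\mathbb EF(G')\le\mathbb EF(G)+CL\sqrt{n\,\mathrm{KL}(G'\|G)}.\tag{1.5}$$

By choosing a typical degree sequence, we may thus assume in Sections 2.1–2.4 and 3 that the graph is a configuration model with deterministic degrees, local limit $T$, and $\sum d_v^2\le Cn$. This changes $\phi_n$ by $o(1)$, uniformly in $x$.

## 2 The rate function up to reconstruction: proof of Theorem 1.3

### 2.1 Local limits at fixed total spin

Let $x_n\to x\in(-1,1)$. Sample the graph, and then sample $\sigma$ from the Ising measure conditioned on $S_n=k_n(x_n)$. Let $L_n$ be the empirical law of the spin graph rooted at a uniform vertex.

A *state at $x$* is a point $\mu$ in the support of a subsequential limit law of $L_n$. It is a law of spins on $T$ that satisfies the mass transport principle, and $\mathbb E_\mu[\sigma_o]=x$.

For a neighbourhood $O$ of $\mu$, put $Z_n(O)=\sum_{\sigma:L_n\in O}e^{\beta\mathcal H(\sigma)}$. Along the subsequence, with probability bounded away from zero,
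$$Z_n(O)\ge e^{n\phi_n(x)-o(n)}.\tag{2.1}$$

Rooting at a uniform directed edge instead gives a symmetric law $\vec\mu$ of two spin *half-trees*, one on each side of the edge. Let $\hat\mu$ be their common marginal.

**Lemma 2.1 (Structure of states).** Every state satisfies
$$e^{-8\beta}\,\hat\mu\otimes\hat\mu\le\vec\mu\le e^{8\beta}\,\hat\mu\otimes\hat\mu.\tag{2.2}$$
Moreover, there is a constant $h\in\mathbb R$ such that $\mu(\cdot\mid T)$ is an Ising Gibbs measure with field $h$.

*Proof.* Let $A,A',C,C'$ be local events for half-trees. Count pairs of distant directed edges of kinds $A\times A'$ and $C\times C'$, weighted by a bounded non-negative continuous function of $L_n$. Switching the pair produces kinds $A\times C'$ and $C\times A'$. It changes $L_n$ by $o(1)$, and the probability of $(G,\sigma)$ by a factor at most $e^{8\beta}$. Hence
$$\vec\mu(A\times A')\,\vec\mu(C\times C')\le e^{8\beta}\,\vec\mu(A\times C')\,\vec\mu(C\times A').$$
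This holds for almost every $\mu$ and, being a closed condition, on the whole support. Taking $C,C'$ trivial, and then $A',C$ trivial, gives (2.2).

Next let $A$ specify a ball and all its spins except $\sigma_o$, and let $s(A)$ be the sum of the spins adjacent to $o$. Put $a_\pm(A)=\mu(A,\sigma_o=\pm1)e^{\mp\beta s(A)}$. The same argument, applied to exchanging two distant opposite spins, gives
$$a_+(A)a_-(A')=a_-(A)a_+(A').$$
Neither function vanishes identically, because $|x|<1$. Thus $a_+=e^{2h}a_-$ for a constant $h$. This is the single-site Gibbs condition at $o$. By mass transport it holds at every vertex, which implies the Gibbs property. ∎

For a spin half-tree, compute the cavity field at its root with field $h$, using its own spins at depth $R$ as boundary condition. By backward martingale convergence of the two-spin marginal on the root edge, these fields converge to a limit $X$.

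The limit is a function of the spin half-tree alone, and it obeys the recursion in (1.1) pointwise. With $y=\tanh X$,
$$x=\mathbb E_\mu\tanh\Big(h+\sum_{j\sim o}\xi(X_j)\Big),\qquad \mathbb E_{\vec\mu}[\sigma\sigma']=\mathbb E_{\vec\mu}\frac{\theta+yy'}{1+\theta yy'}.\tag{2.3}$$
The fields of different children need not be independent.

### 2.2 A variational problem on the tree

A *profile* is a measurable function $m$ from rooted trees to $[-1,1]$. Write $m_v=m(T,v)$.

For an edge $uv$, let $p_{uv}$ be the law of two spins with means $m_u,m_v$ that maximizes $\beta\mathbb E[\sigma_u\sigma_v]-\mathsf I(\sigma_u;\sigma_v)$. It is unique and continuous in the means. It has the form $e^{\beta ss'+as+bs'}$ up to normalization, possibly with infinite fields.

Let $\mu_m$ be the Markov chain on $T$ with these edge marginals. On each finite subtree it is an Ising model with coupling $\beta$ and some fields. With entropies computed given $T$, define
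$$s(m)=\mathbb E\Big[H(\sigma_o)-\frac12\sum_{j\sim o}\mathsf I(\sigma_o;\sigma_j)\Big],\qquad \mathcal F(m)=s(m)+\frac\beta2\,\mathbb E\sum_{j\sim o}\sigma_o\sigma_j .$$

The next lemma is a form of the Evans–Schulman bound [12].

**Lemma 2.2 (Decay of information).** In an Ising model on a finite tree with coupling $\beta$ and arbitrary fields, every vertex $v$ and vertex set $A$ satisfy
$$\mathsf I(\sigma_v;\sigma_A)\le\sum_{u\in A}\theta^{2\,\mathrm{dist}(u,v)}.$$

*Proof.* Two spins with coupling $\beta$ and fields $a,b$ have correlation coefficient
$$\frac{\sinh2\beta}{\sqrt{(\cosh2\beta+\cosh2a)(\cosh2\beta+\cosh2b)}}\le\theta .$$
For the channel along an edge, this says that $\theta^2H(\text{input})-H(\text{output})$ has non-positive second derivative in the input law. By Jensen's inequality, the channel contracts mutual information by the factor $\theta^2$.

The branches at $v$ are independent given $\sigma_v$, so their information about $\sigma_v$ is subadditive. Induction on the depth completes the proof, using $H(\sigma_v)\le1$ when $v\in A$. ∎

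**Lemma 2.3 (Entropy bound).** Let $\nu\theta^2<1$. If the expected local law of random spin graphs $(G',\sigma)$ converges to $\mu_m$, then $\limsup H(\sigma\mid G')/n\le s(m)$.

*Proof.* Order the vertices by independent uniform labels. On $T$, let $\eta_v(A)$ be the entropy of $\sigma_v$ given the earlier spins in $A$. Let $A_v$ be the ball of radius $R$ around $v$, and for an edge put $A_{uv}=A_u\cap A_v$.

Apply the chain rule on $G'$. For each vertex, keep in the conditioning only the earlier spins within distance $R$ and a large ball of the graph. Local convergence then gives
$$\limsup H(\sigma\mid G')/n\le\mathbb E\,\eta_o(A_o).$$

For a finite subtree $A$, the Markov property gives
$$H(\sigma_A)=\sum_{v\in A}H(\sigma_v)-\sum_{uv\subset A}\mathsf I(\sigma_u;\sigma_v).$$
The centres of the balls containing a given vertex, or a given edge, form a subtree. That subtree has one more vertex than edges. Mass transport therefore yields
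$$s(m)=\mathbb E\Big[H(\sigma_{A_o})-\frac12\sum_{j\sim o}H(\sigma_{A_{oj}})\Big].$$

Insert $H(\sigma_A)=\sum_{v\in A}\eta_v(A)$ and use mass transport again. With $u^-$ the parent of $u$,
$$\mathbb E\,\eta_o(A_o)-s(m)=\mathbb E\sum_{u\in A_o\setminus\{o\}}\big[\eta_o(A_{uu^-})-\eta_o(A_u)\big].$$
The set $A_u\setminus A_{uu^-}$ consists of the descendants of $u$ at distance $R$ from $u$. Lemma 2.2 applies conditionally on any spins. It bounds the right-hand side by $\sum_{k>R}\bar w\nu^{k-1}\theta^{2k}$, which vanishes as $R\to\infty$. ∎

### 2.3 Rewiring the graph

Fix $r$, and write $\bar e$ for the partner of a half-edge $e$. Let $t_e^0$ be a constant. Let $t_e^{j+1}$ be the multiset of the $t^j_{\bar f}$, over the other half-edges $f$ at the vertex of $e$. If there are more than $r$ such half-edges, set $t_e^{j+1}=*$ instead.

The *colour* of $e$ is $(t^r_e,t^r_{\bar e})$. The *class* of a vertex is the multiset of its colours, or $*$ if its degree exceeds $r$. There are finitely many colours and classes, and as $r\to\infty$ they determine the tree.

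Call a matching *compatible* if it pairs colour $(t,t')$ with colour $(t',t)$. By induction on $j\le r$, every compatible matching has the same $t_e^j$. Thus, given the colouring $\mathscr C$, the graph is a uniform compatible matching.

For a fixed $\sigma$, the *table* $\mathsf N$ of a matching counts its directed edges by colour and by the two endpoint spins. Let $\mathsf I(\mathsf N)$ be the empirical mutual information of these spins given the colour. Stirling's formula gives, for every feasible table,
$$\mathbb P(\text{the table equals }\mathsf N\mid\mathscr C)=e^{-|E_n|\,\mathsf I(\mathsf N)+O(\log n)}.\tag{2.4}$$

**Lemma 2.4 (Local law after rewiring).** Suppose that, as $n\to\infty$, the frequencies of colours and classes converge to those of $T$, the mean spin in each class converges to $m^r$, and the spin-pair law in each colour converges to $p^r$. Suppose also that, as $r\to\infty$, $m^r$ and $p^r$ converge in probability on $T$ to the marginals of $\mu_m$.

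Then a uniform compatible matching with the given table has local law converging to $\mu_m$, as $n\to\infty$ and then $r\to\infty$.

*Proof.* Explore from a uniform vertex. Given the colour and spin of a half-edge, the spin of its partner is drawn from $p^r$. The partner is then uniform among half-edges with the required colour and spin.

Hence, for a coloured ball with all degrees at most $r$, the limiting probability of a spin assignment is the probability of that ball in the exploration without spins, multiplied by
$$\prod_v\frac{1+\sigma_vm_v^r}2\ \prod_{uv}\frac{p^r_{uv}(\sigma_u,\sigma_v)}{p^r_{uv}(\sigma_u)\,p^r_{uv}(\sigma_v)}.$$
In the exploration without spins, classes and colours have their laws on $T$. They determine any fixed ball with probability tending to one. Approximating the marginals of $\mu_m$ by local functions shows that the product converges to the $\mu_m$-probability wherever the latter is positive. Scheffé's lemma concludes. ∎

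**Proposition 2.5 (Upper bound).** Let $\mu$ be a state at $x$, and put $m=\mathbb E_\mu[\sigma_o\mid T]$. Along its subsequence, $\limsup\phi_n(x)\le\mathcal F(m)$. The inequality is strict unless $\mu=\mu_m$.

*Proof.* There are polynomially many tables and vectors of class means. At most $e^{nH(\sigma_o\mid\text{class})}$ configurations have given class means. By (2.4), for each $\varepsilon>0$ and all sufficiently small $O$,
$$\frac1n\log\mathbb E[Z_n(O)\mid\mathscr C]\le H_\mu(\sigma_o\mid\text{class})+\frac{\bar w}2\Big(\beta\,\mathbb E_{\vec\mu}[\sigma\sigma']-\mathsf I_{\vec\mu}(\sigma;\sigma'\mid\text{colour})\Big)+\varepsilon+o(1).$$
As $r\to\infty$, both conditionings become conditioning on $T$. Apart from $\varepsilon$, the limit is at most $\mathcal F(m)$. It is strictly smaller unless $\mu$ and $\mu_m$ have the same edge marginals. Markov's inequality and (2.1) transfer this bound to $\phi_n(x)$.

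Suppose the edge marginals agree but $\mu\ne\mu_m$. Choose a finite spin tree $\mathsf t$ whose probabilities as a root neighbourhood differ under the two laws. A switching changes the number of vertices with unrolled neighbourhood $\mathsf t$ by at most a constant $C(\mathsf t)$.

A uniform matching with table $\mathsf N$ is obtained from a fixed one by uniformly permuting the half-edges of each colour and spin. By Lemma 2.4 and Azuma's inequality, for large $r$ and small $O$ it has $L_n\in O$ with probability at most $e^{-cn}$. The constant $c>0$ does not depend on $r$, so the bound improves by $c$. ∎

**Proposition 2.6 (Lower bound).** If $\nu\theta^2<1$, then $\liminf\phi_n(x)\ge\mathcal F(m)$ for every profile with $\mathbb E[m_o]=x$.

*Proof.* Sample $G$ and retain only its colouring $\mathscr C$. Draw independent spins with means $m^r=\mathbb E[m_o\mid\text{class}]$. In each colour, choose a feasible table within $O(1)$ of the optimal coupling of Section 2.2 for the resulting means. Let $G'$ be uniform with this table, and let $r\to\infty$ slowly with $n$.

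By Lemma 2.4, the local law of $(G',\sigma)$ converges to $\mu_m$. Since $G'$ determines $\mathscr C$, formula (2.4) gives
$$\mathrm{KL}(G'\|G)=|E_n|\,\mathbb E\,\mathsf I(\mathsf N)-\mathsf I(\sigma;G'\mid\mathscr C)+o(n)=H(\sigma\mid G')-ns(m)+o(n).$$
The left side is non-negative, and the right side is at most $o(n)$ by Lemma 2.3. So both are $o(n)$.

As $S_n/n\to x$ in probability, the Gibbs variational principle and (1.4) yield
$$\mathbb E\log Z_{G'}(x)\ge\beta\,\mathbb E\mathcal H(\sigma)+H(\sigma\mid G')-o(n)=n\mathcal F(m)-o(n).$$
Inequality (1.5) transfers this bound to $G$. ∎

### 2.4 Conclusion of the proof

The case $\beta=0$ is Cramér's theorem. Assume first that $0<\nu\theta^2<1$ and $|x|<1$. Propositions 2.5 and 2.6 show that
$$\phi_n(x)\to\phi(x):=\sup\{\mathcal F(m):\mathbb E[m_o]=x\}.\tag{2.5}$$
They also show that every state at $x$ equals $\mu_m$ for a maximizing profile $m$.

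**A maximizer solves (1.1).** Take such a state. By Lemma 2.2, the spins at distance $R$ carry vanishing information about the root edge, given $T$. So the field $X$ of one half-tree is $\vec\mu$-almost surely a function of the shapes of the two half-trees.

By (2.2), the same identity holds when the two spin half-trees are independent. Since $X$ is defined from one of them, it is a function of that half-tree's shape alone. The fields of the children of a vertex are therefore i.i.d. Thus $X$ solves (1.1), and $m_o=\tanh(h+\sum_{j\sim o}\xi(X_j))$.

**Every solution gives a profile.** Realize a solution of (1.1) as a stationary family of fields on the half-tree $T'$, and put $v=\mathbb E\operatorname{Var}(X\mid T')$. Given $T'$, the children's fields are independent. Hence
$$v=\nu\,\mathbb E\operatorname{Var}(\xi(X)\mid T')<\infty.$$
Since $|\xi(a)-\xi(b)|<\theta|a-b|$ for $a\ne b$, this forces $v=0$ whenever $\nu\theta^2\le1$. So $m_o=\tanh(h+\sum_j\xi(X_j))$ is a profile.

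**The values agree.** For this profile, the root marginal $p_o$ satisfies
$$-\log p_o(s)=\log z_h\big((y_j)_j\big)-hs-\sum_{j\sim o}\log(1+\theta sy_j).$$
On an edge whose endpoints have cavity magnetizations $y,y'$,
$$\beta ss'-\log\frac{p(s,s')}{p(s)p(s')}=\log\frac{\cosh\beta}{1+\theta yy'}+\log(1+\theta sy')+\log(1+\theta s'y).$$
Taking expectations gives $\mathcal F(m)=\mathcal P(X,h)-hx$. This proves (1.2) for $\nu\theta^2<1$.

Both sides of (2.5) are uniformly Lipschitz in $\beta$, so (2.5) extends to $\beta_r$. Every solution at $\beta_r$ still gives a profile. The maximizing pairs $(X,h)$ are tight as $\beta\uparrow\beta_r$, because $|x|<1$ keeps $h$ bounded. Any limit is a solution with value $\phi(x)$, so (1.2) also holds at $\beta_r$.

Uniform convergence and continuity on $[-1,1]$ follow from (1.4). ∎

### 2.5 Optimality: proof of Proposition 1.4

Up to $o(n)$ in $\log Z_n(0)$, we may take $n$ even and let the graph consist of $q=\lfloor\nu n/2\rfloor$ independent uniform ordered pairs. Write $Z=Z_n(0)$. Then $\mathbb EZ=\binom n{n/2}(\cosh\beta)^q$, whose exponential rate is $\mathcal P(0,0)$. As $(X,h)=(0,0)$ is admissible in (1.2), it suffices to show that $Z\le e^{-cn}\mathbb EZ$ with high probability, for some $c>0$.

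Let $\mathbb P^*$ have density $Z/\mathbb EZ$. It is sampled by choosing a uniform balanced $\sigma$, and then $q$ independent pairs with density $1+\theta\sigma_i\sigma_j$.

We use the following result of [17, 19]. In the block model with i.i.d. uniform spins and edge probabilities $\nu'(1+\theta\sigma_i\sigma_j)/n$, if $\nu'\theta^2>1$, then some estimator $\hat\sigma\in\{\pm1\}^n$ satisfies $|\sum_i\hat\sigma_i\sigma_i|\ge cn$ with high probability.

Restrict our model to $(1-\varepsilon)n$ vertices and to its first $\mathrm{Poi}((1-2\varepsilon)q)$ pairs, and discard loops and repetitions. For small $\varepsilon$, the result is contiguous to such a block model. Hence, for $k\ge(1-\varepsilon)q$,
$$\frac1{n^2}\sum_{i,j}\mathbb E^*\Big|\mathbb E^*[\sigma_i\sigma_j\mid\text{first }k\text{ pairs}]\Big|\ge c_1>0.$$
The chain rule and Pinsker's inequality give $\mathbb E^*\log(Z/\mathbb EZ)=\mathrm{KL}(\mathbb P^*\|\mathbb P)\ge2c_2n$.

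Let $A=\{Z\le e^{c_2n}\mathbb EZ\}$. By Azuma's inequality given $\sigma$,
$$\mathbb E[Z;A]/\mathbb EZ=\mathbb P^*(A)\le e^{-c_3n}.$$
Markov's inequality shows that, with high probability, $A$ occurs and $Z\mathbf 1_A\le e^{-c_3n/2}\mathbb EZ$. ∎

## 3 The coexistence interval: proof of Theorem 1.5

Throughout this section $\nu\theta>1$.

### 3.1 Stability of the plus phase

In a half-tree, regard the root field $X_o$ as a function of the messages $u_f=\xi(X_f)\in[-\beta,\beta]$ sent by the vertices $f$ at depth $k\geq2$. Write $\partial_f$ for the derivative in $u_f$.

This derivative is half the difference between the means of the parent of $f$ given $\sigma_o=+1$ and given $\sigma_o=-1$. Thus
$$\partial_fX_o=\tfrac12\big[\tanh(u_f+b_+)-\tanh(u_f+b_-)\big],$$
with $b_+\ge b_-$ not depending on $u_f$. So $\partial_fX_o\in[0,1]$, and varying $u_f$ changes it by a factor at most $e^{4\beta}$. For a solution of (1.1), put
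$$\chi_k=\mathbb E\sum_f\partial_fX_o\big|_{u_f=0}.$$

**Lemma 3.1 (Stability and uniqueness).** Let $X\ge0$ be a solution with $h=0$ that is not identically zero. Then $\chi_k\to0$ and $X\overset d=X_0^+$.

*Proof.* Since $u_f$ is independent of $\partial_fX_o|_{u_f=0}$,
$$\chi_k\,\mathbb E\xi(X)\le e^{4\beta}\,\mathbb Ea_k,\qquad a_k=\sum_fu_f\,\partial_fX_o .$$
On $\{X_o>0\}$, let $v_0=o,v_1,\dots$ be the random path that moves from $v$ to a child $i$ with probability $\xi(X_i)/X_v$. Denote its law by $\mathsf P$. By the chain rule,
$$a_k=X_o\ \mathsf E\prod_{0<l<k}\frac{X_{v_l}\,\xi'(X_{v_l})}{\xi(X_{v_l})}.$$
The function $\xi$ is strictly concave on $[0,\infty)$. So each factor is at most $1$, and it is at most $1-c(\varepsilon)$ when $X_{v_l}>\varepsilon$. We show that the latter happens infinitely often.

The number $q=\mathbb P(X=0)<1$ is a fixed point of the generating function of $K$. By strict convexity, $\mathbb E[Kq^{K-1}]<1$. Hence, for small $\varepsilon$,
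$$\kappa:=\mathbb E\sum_{i\le K}\mathbf 1\Big\{\sum_{j\ne i}\xi(X_j)\le\varepsilon\Big\}<1 .$$
The probability of any given path, multiplied by $X_o$, is at most $\beta$. Therefore
$$\mathbb E\big[X_o\,\mathsf P(X_{v_j}\le\varepsilon\text{ for all }l\le j<k)\big]\le\beta\nu^l\kappa^{k-l},$$
which vanishes as $k\to\infty$ for each $l$. Dominated convergence gives $\mathbb Ea_k\to0$, and so $\chi_k\to0$.

Finally, $X_o$ is concave in non-negative boundary messages. Thus $0\le\mathbb E[X_0^+-X]\le\beta e^{4\beta}\chi_k\to0$. ∎

As $\beta'\uparrow\beta$, the fields $X_0^+(\beta')$ increase to a non-zero solution, which by the lemma is $X_0^+(\beta)$. Put $y_+=\tanh X_0^+$. Integrating Theorem 1.2(c) in $\beta$ and letting $B\downarrow0$, we find that the left derivative of $\psi(\cdot,0)$ at $\beta$ is
$$U^+=\frac{\bar w}2\,\mathbb E\frac{\theta+y_+y_+'}{1+\theta y_+y_+'}.$$

### 3.2 States of nearly maximal weight

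**Lemma 3.2 (Only two phases).** Let $\delta_j\downarrow0$. Let $\mu_j$ be a state at $x_j$, with field $h_j$, along whose subsequence $\liminf\phi_n(x_j)\ge\psi(\beta,0)-\delta_j$. Then $h_j\to0$, and there are signs $\epsilon_j$ such that
$$\|y-\epsilon_jy_+\|_{L^2(\hat\mu_j)}\to0,\qquad x_j-\epsilon_jm^*\to0.$$

*Proof.* A positive fraction of the vertices is isolated. Under the zero-field Ising measure their spins are independent and uniform, whereas under $\mu_j$ they have mean $\tanh h_j$. Hoeffding's inequality and (2.1) give $h_j\to0$.

Let $U_j=\frac{\bar w}2\mathbb E_{\vec\mu_j}[\sigma\sigma']$. Evaluating the configurations in (2.1) at $\beta'<\beta$ gives
$$\psi(\beta',0)\ge\psi(\beta,0)-\delta_j-(\beta-\beta')U_j .$$
Hence $\liminf U_j\ge U^+$. On the other hand, monotonicity gives $|y|\le\tanh X^+_{|h_j|}\to y_+$. By (2.3), it follows that $yy'-y_+y_+'\to0$ in probability under $\vec\mu_j$.

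By (2.2), the same holds under $\hat\mu_j\otimes\hat\mu_j$. Thus $\|y\|_2\to\|y_+\|_2$ and $|\langle y,y_+\rangle|\to\|y_+\|_2^2$, which gives the first limit. The second follows from (2.3). ∎

### 3.3 Conclusion of the proof

**Part (a).** For $t>0$ the pressure is differentiable at $t$, so in field $t$ the magnetization concentrates at $x=M^+(t)$. With (1.4), this gives $\phi_n(x)\to\psi(\beta,t)-tx$. These points fill $(m^*,1)$. Symmetry and (1.4) cover the remaining ones.

**Part (b).** For $|x|\le m^*$ we have $I^{\rm L}(x)=\psi(\beta,B)-Bx-\psi(\beta,0)$. Suppose that $\limsup\phi_n(x)\ge\psi(\beta,0)$. Take a state along a subsequence attaining the limsup, and apply Lemma 3.2 to the constant sequence. It gives $|x|=m^*$.

**Part (c).** We claim that, for $x$ close to $m^*$, every state at $x$ satisfies $X=X_h^+$.

Take any states $\mu_j$ at $x_j\to m^*$. By part (a) and (1.4), Lemma 3.2 applies, with $\epsilon_j=+1$ for large $j$. Since $X\le X_{h_j}^+\le X^+_{|h_j|}$, both $\xi(X)$ and $\xi(X_{h_j}^+)$ approach $\xi(X_0^+)$ in $L^1(\hat\mu_j)$.

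Put $\Delta=\xi(X^+_{h_j})-\xi(X)\ge0$. Interpolating linearly between the two families of messages at depth $k$ gives
$$\Delta_o\le e^{4\beta}\sum_fg_f\Delta_f,$$
where $g_f$ is the average of $\partial_fX_o|_{u_f=0}$ along the interpolation.

The variable $\Delta_f$ depends only on the half-tree below $f$, and $g_f$ does not depend on that half-tree. Reroot at the edge above $f$ and apply (2.2). This yields
$$\mathbb E\Delta\le e^{12\beta}\Big(\mathbb E\sum_fg_f\Big)\,\mathbb E\Delta .$$
The same rerooting shows that the messages at depth $k$ converge in probability to those of $X_0^+$. By dominated convergence, $\mathbb E\sum_fg_f\to\chi_k$ as $j\to\infty$. Use Lemma 3.1 to choose $k$ with $e^{12\beta}\chi_k<1$. Then $\Delta=0$ for large $j$, which proves the claim.

By (2.3), on some interval $[x_0,m^*]$ every state at $x$ has the unique field $h(x)$ with $M^+(h(x))=x$. The function $h$ is continuous, because $M^+$ is strictly increasing.

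Let $N_\pm$ count the isolated vertices with spin $\pm1$, and let $\langle\cdot\rangle_x$ denote the average at fixed total spin. Flipping an isolated spin gives
$$\frac{Z_n(x+2/n)}{Z_n(x)}=\frac{\langle N_-\rangle_x}{\langle N_+\rangle_{x+2/n}}\longrightarrow e^{-2h(x)}$$
in probability. The convergence is uniform on the interval, since states were defined for arbitrary sequences $x_n\to x$.

The logarithm of the ratio is deterministically bounded on this interval. To see this, flip a uniform spin of the required sign and use Jensen's inequality. We may therefore take logarithms and expectations and sum, which gives
$$\phi_n(x)\to\psi(\beta,0)+\int_x^{m^*}h(u)\,du .$$
Negative $x$ follow by symmetry. ∎

## 4 The averaged quenched measure: proofs of Theorems 1.6 and 1.7

### 4.1 Local limits of the tilted graph

Changing $B$ by $\delta$ changes every $\mu_n^{\rm qe}(\sigma)$ by a factor at most $e^{2n|\delta|}$. Together with spin-flip symmetry, this reduces Theorem 1.6 to $B>0$. We return to the generalized random graph and study
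$$R_n(x)=\mathbb E\big[Z_n(x)/Z_n^{\rm qe}(B)\big].$$

Let $\tilde{\mathbb P}$ be the law of $(G,\sigma)$ proportional to $\mathbb P(G)e^{\beta\mathcal H(\sigma)}/Z_n^{\rm qe}(B)$ on $\{S_n=k_n(x)\}$. Each edge has conditional odds at most $e^{2\beta}w_iw_j/\ell_n$. By stochastic domination, the graph is locally tree-like, its degrees are uniformly integrable, and $\sum d_v^2\le Cn$ with probability at least $1/2$.

By (1.4), the functions $\frac1n\log R_n$ are then asymptotically equicontinuous. It suffices to find their limit for $|x|<1$.

Let $\mu$ be a law of a root weight and a rooted spin tree, and let $\hat\mu$ be the weight-biased law of the spin tree. Let $y$ now denote the root magnetization of a tree in field $B$.

Call $\mu$ a *tree solution* if the weight has law $W$, $\mathbb E_\mu[\sigma_o]=x$, and the following holds for some $h$. Given the weight $w$, the root spin and the subtrees have density
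$$\Lambda=\frac{e^{h\sigma_o}\prod_{j\sim o}(1+\theta\sigma_o\sigma_j)}{N(w)\,z_B((y_j)_{j\sim o})}\tag{4.1}$$
with respect to counting measure times a Poisson process of intensity $w\hat\mu$.

The law $Q$ of $(\sigma_o,y)$ under $\hat\mu$ then solves (1.3). Conversely, a solution of (1.3) specifies the conditional law of the children's labels $(s_i,y_i)$ given the parent's label, and hence a branching process. Its labels $y\ge0$ obey the tree recursion, so by Theorem 1.2(a) they are the true magnetizations. This gives a tree solution.

Adding a subtree multiplies (4.1) by
$$\rho=\frac{1+\theta\sigma\sigma'}{1+\theta yy'} .$$
By the Mecke formula for Poisson processes, the pairs of half-trees along the root edges have intensity $\bar w\rho\,d\hat\mu\,d\hat\mu$.

Put $J(\rho)=\rho\log\rho-\rho+1$ and
$$\mathcal D(\mu)=\mathbb E_\mu\log\Lambda-\frac{\bar w}2\iint J(\rho)\,d\hat\mu\,d\hat\mu .$$
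Let $\mathcal E(\mu)=\frac\beta2\mathbb E_\mu\sum_{j\sim o}\sigma_o\sigma_j$, and let $\Psi(\mu)$ be the pressure in Theorem 1.2(b). With $a=\iint\rho\log(1+\theta\sigma\sigma')$ and $b=\iint\rho\log(1+\theta yy')$, we have
$$\mathcal E-\Psi=\tfrac{\bar w}2(a+b)-\mathbb E_\mu\log z_B,\qquad \mathbb E_\mu\log\Lambda=hx+\bar wa-\mathbb E_\mu\log z_B-\mathbb E\log N(W).$$
Since $\iint\rho\log\rho=a-b$, it follows that
$$\mathcal E(\mu)-\Psi(\mu)-\mathcal D(\mu)=\mathcal P^{\rm aq}(Q,h)-hx.\tag{4.2}$$

**Lemma 4.1 (Limits are tree solutions).** Under $\tilde{\mathbb P}$, every subsequential limit of the empirical local law, with the root weight recorded, is almost surely a tree solution.

*Proof.* Given $\sigma$ and $G-v$, the neighbour set $A$ of $v$ has probability proportional to
$$\prod_{j\in A}\Big[\frac{w_vw_j}{\ell_n}(1+\theta\sigma_v\sigma_j)\Big]\Big/\big\langle z_B((\tau_j)_{j\in A})\big\rangle,$$
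where $\tau$ is an Ising configuration on $G-v$ in field $B$.

The polynomial $z_B$ has non-negative coefficients. The Griffiths inequalities therefore bound the denominator between its values with free and with plus boundary conditions on balls around $A$. For distant vertices with tree-like neighbourhoods, Theorem 1.2(a) shows that both are close to $z_B((y_j)_{j\in A})$.

Removing a uniform vertex changes the empirical law by $o(1)$. This gives (4.1) up to a factor depending on $(w,\sigma_o)$. Exchanging the spins of two isolated vertices preserves $\tilde{\mathbb P}$. Hence the odds of $\sigma_o=+1$ at an isolated root do not depend on $w$. They are positive and finite since $|x|<1$, and they define $e^{2h}$. ∎

### 4.2 Conclusion of the proof of Theorem 1.6

Fix a tree solution $\mu$. Use the types $t_e^j$ of Section 2.3, now also recording the spin at the vertex of $e$. Each possible type $t$ of depth $r$ has $\pi_t=\hat\mu(t)>0$.

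The *star* of $v$ consists of its spin and the numbers $k_{vt}$ of incoming types $t$. Stars determine the colours of all half-edges. Let $L_{tt'}$ count the half-edges of colour $(t,t')$, and put $\hat\rho_{tt'}=L_{tt'}/(\ell_n\pi_t\pi_{t'})$. Call a star sequence *balanced* if it admits a compatible matching. As before, every such matching reproduces the stars.

There are $n^{O(1)}\prod_{t,t'}(L_{tt'}/e)^{L_{tt'}/2}$ compatible matchings. Each simple graph corresponds to $\prod_{v,t}k_{vt}!$ of them, and it has probability $e^{-\ell_n/2+o(n)}\prod_v(w_v/\sqrt{\ell_n})^{d_v}$. The graphs with a given balanced star sequence therefore have total probability
$$\mathsf p\ \prod_v\frac{\mu(\text{star of }v\mid w_v)}{\Lambda^r_v}\ \exp\Big\{\frac{\ell_n}2\sum_{t,t'}\pi_t\pi_{t'}J(\hat\rho_{tt'})+o(n)\Big\}.\tag{4.3}$$
Here $\mathsf p$ is the fraction of compatible matchings that are simple, and $\Lambda^r$ is the Poisson conditional expectation of $\Lambda$ given the star.

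Let $\rho^r$ be the conditional expectation of $\rho$ given the two types. Define $\mathcal D_r$ like $\mathcal D$, using $\Lambda^r$ and $\rho^r$. We have $|\log\Lambda^r|\le C(1+w+d_o)$, so martingale convergence gives $\mathcal D_r\to\mathcal D$.

**Upper bound.** Work along a subsequence attaining $\limsup\frac1n\log R_n(x)$. By Lemma 4.1, there is a tree solution $\mu$ each of whose neighbourhoods has $\tilde{\mathbb P}$-probability bounded below, jointly with $\sum d_v^2\le Cn$.

On a small neighbourhood, the quantities $\beta\mathcal H/n$, $\frac1n\log Z_n^{\rm qe}(B)$, $\frac1n\sum_v\log\Lambda_v^r$ and $\hat\rho$ are close to their $\mu$-values. Sum (4.3) over star sequences. We have $\mathsf p\le1$, and the products of star probabilities sum to at most one. Hence
$$\limsup\tfrac1n\log R_n(x)\le\mathcal E(\mu)-\Psi(\mu)-\mathcal D_r(\mu).$$
Now let $r\to\infty$.

**Lower bound.** Let $\mu$ be any tree solution, and draw the stars independently from $\mu(\cdot\mid w_v)$. By the law of large numbers, $\hat\rho\to\rho^r$. This limit is symmetric, so only $o(n)$ half-edges are in surplus.

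Reserve in advance a sufficient number $o(n)$ of vertices with weights in a fixed compact subset of $(0,\infty)$. Use them to attach to each surplus half-edge a finite spin tree of the required type, and leave the unused ones isolated. Prescribing these bounded stars costs a factor $e^{-o(n)}$. We obtain a family of balanced star sequences with typical statistics, with $\sum d_v^2\le Cn$, and of total probability $e^{-o(n)}$.

Every colour has of order $n$ half-edges. By a first moment bound, at least half of the compatible matchings are locally tree-like and have $O(1)$ loops and repeated edges.

Each such defect can be removed by switching it with a distant edge of the same colour. Such an edge exists, since by Cauchy–Schwarz the neighbours of any vertex have total degree $O(n^{3/4})$. This operation is at most $n^{O(1)}$-to-one. So a fraction $n^{-O(1)}$ of the matchings is simple and locally tree-like.

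As $r\to\infty$ slowly, these spin graphs converge locally to $\mu$. By (4.3), Theorem 1.2(b) and equicontinuity,
$$\liminf\tfrac1n\log R_n(x)\ge\mathcal E(\mu)-\Psi(\mu)-\mathcal D(\mu).$$
The two bounds and (4.2) prove the theorem, because $\mathbb E[\mu_n^{\rm qe}(S_n=k_n(x))]=e^{Bk_n(x)}R_n(x)$. ∎

### 4.3 Comparison of the rates: proof of Theorem 1.7

Assume $B\ge0$ and write $M=M^+(B)$. The inequality is Jensen's inequality. Both rates vanish at $M$, and both satisfy $I(-x)=I(x)+2Bx$. So they agree at $\pm M$.

Suppose they agree at $x$, and put $Y=\log Z_n(x)-\log Z_n^{\rm qe}(B)$. Along a subsequence,
$$\gamma_n:=\log\mathbb Ee^{Y-\mathbb EY}=o(n).$$
Let $\mathbb P_s$ be proportional to $e^{sY}\mathbb P$. By convexity of the cumulant generating function, $\mathrm{KL}(\mathbb P_s\|\mathbb P)\le\gamma_n/(1-s)$. Choose $s=s_n\uparrow1$ so that this is $o(n)$. Events of exponentially small $\mathbb P$-probability then have $\mathbb P_s$-probability $o(1)$.

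This has two consequences under $\mathbb P_s$. First, the weighted graph has its usual local limit. Second, $\langle(S_n/n)^2\rangle_B\ge M^2-o(1)$ with high probability, where $\langle\cdot\rangle_B$ is the Ising average. For $B>0$ the latter follows from differentiability of the pressure. For $B=0$ it is trivial if $M=0$, and otherwise it follows from Theorem 1.5(b) and (1.4).

Let $y_i$ be the magnetization of $i$ with plus boundary conditions at distance $R$. For distant $i,j$, the Griffiths inequalities give $\langle\sigma_i\sigma_j\rangle_B\le y_iy_j$. The average of $y_iy_j$ tends to $M^2$ as $n\to\infty$ and then $R\to\infty$. Hence, in the same limit,
$$\frac1{n^2}\sum_{i,j}\mathbb E_s\big|\langle\sigma_i\sigma_j\rangle_B-y_iy_j\big|\to0.\tag{4.4}$$

Adding the edge $ij$ multiplies $\mathbb P_s(G)$ by $r_{ij}^s\,w_iw_j/\ell_n$, where
$$r_{ij}=\frac{1+\theta\langle\sigma_i\sigma_j\rangle_x}{1+\theta\langle\sigma_i\sigma_j\rangle_B}.$$
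With all sums restricted to $w_i,w_j>\varepsilon$, it follows that
$$\mathbb E_s\sum_{ij\in E_n}\frac{(1+\theta y_iy_j)(G-ij)}{w_iw_j}=\frac1{\ell_n}\,\mathbb E_s\sum_{ij\notin E_n}(1+\theta y_iy_j)\,r_{ij}^s .$$
The left side is a uniformly integrable local statistic. So it differs by $o(n)$ from its value at $s=0$, where $r_{ij}^s=1$. Since $s_n\to1$, we obtain
$$\frac1{n^2}\sum_{i,j}\mathbb E_s\big[(1+\theta y_iy_j)(r_{ij}-1)\big]\to0 .$$
Let $R\to\infty$, using (4.4). Then let $\varepsilon\to0$, using $W>0$. The result is $\theta(x^2-M^2)=0$. ∎
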